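# A Single-Exponential Algorithm for Multiway Near-Separator

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multiway Near-Separator one must delete at most $k$ non-terminal vertices from a graph so that afterwards any two terminals can be separated by at most one non-terminal. Jansen and Roy (IPEC 2023) solved this problem in time $2^{O(k\log k)}\cdot n^{O(1)}$. We give a deterministic algorithm running in time $2^{O(k)}\cdot n^{O(1)}$. The same bound holds when the allowed connectivity is any constant $c\ge 1$, and for each such $c$ it is optimal under the Exponential Time Hypothesis, up to the constant in the exponent. With $c$ in the input, the running time is $(c+1)^{O(ck)}\cdot n^{O(1)}$ and the problem is W[2]-hard parameterized by $k$ alone, which answers a question of Jansen and Roy. The algorithm repeatedly solves the problem for $O(k)$ terminals and adds a pair on which the solution fails. We show that if this process runs for long, then the collected terminals reveal a short list of vertices of which every solution contains a constant fraction.

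## 1 Introduction

Multiway Cut asks for at most $k$ non-terminal vertices whose deletion leaves all terminals in different components. Marx [14] proved it fixed-parameter tractable (FPT) by means of important separators. The dependence on $k$ was later lowered to $4^k$ [4] and then to $2^k$ [7]. Such single-exponential bounds are not known for all of its generalizations. For Multicut, for example, a dependence of $k^{O(k)}$ was reached only recently [5].

Jansen and Roy [12] introduced a generalization in which terminals may stay connected, as long as one further non-terminal suffices to separate any given pair. They called it Multiway Near-Separator (MWNS) and solved it in time $2^{O(k\log k)}\cdot n^{O(1)}$. To our knowledge this is the best bound so far. They also proposed to allow connectivity $c>1$, noting that the block-cut forest on which their analysis rests is specific to $c=1$. We treat all values of $c$ at once.

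> **$c$-Multiway Near-Separator ($c$-MWNS)**  **Parameter:** $k$
>
> **Input:** An undirected graph $G$, terminals $T\subseteq V(G)$, and an integer $k\ge 0$.
>
> **Question:** Is there a set $S$ of at most $k$ non-terminals such that any two distinct terminals can be separated in $G-S$ by at most $c$ non-terminals?

Such a set $S$ is a *solution*. The case $c=1$ is MWNS [12, Section 2]. Separators consist of non-terminals, as in the threshold formulation in the conclusions of [12].

**Our results.** Our main theorem removes the logarithm from the exponent, for every fixed $c$.

**Theorem 1.1.** *There is a deterministic algorithm that, given $c\ge1$, solves $c$-MWNS in time $(c+1)^{O(ck)}\cdot n^{O(1)}$, where the hidden constants are absolute. In particular, Multiway Near-Separator can be solved in time $2^{O(k)}\cdot n^{O(1)}$.*

The exponent cannot be sublinear in $k$, and the base has to grow with $c$.

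**Theorem 1.2 (★).** *Assuming the Exponential Time Hypothesis (ETH), there is $\delta>0$ such that for no fixed $c\ge1$ can $c$-MWNS be solved in time $(c+1)^{\delta k}\cdot n^{O(1)}$. If $c$ is part of the input, the problem is W[2]-hard parameterized by $k$.*

Jansen and Roy asked whether the version with an arbitrary threshold for each terminal pair is FPT in $k$. By Theorem 1.2 it is not, unless FPT = W[2], even when all thresholds are equal.

The factor $k^{O(k)}$ in [12] comes from choosing, up to $k$ times, one of $k^{O(1)}$ terminals to branch on. Even $O(k)$ terminals would not remove it, since the order of these choices is guessed too. Our first ingredient avoids guessing the order. Say that a set $S$ of non-terminals *resolves* $A\subseteq T$ if any two terminals of $A$ can be separated in $G-S$ by at most $c$ vertices outside $T$.

**Theorem 1.3.** *Given $G$, $T$, $k$ and $A\subseteq T$, in time $\binom{2|A|+k}{k}\cdot2^{O(ck)}\cdot n^{O(1)}$ one can find a minimum-size set that resolves $A$, or conclude that every such set has more than $k$ vertices.*

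For fixed $c$ this is single-exponential as long as $|A|=O(k)$. We start from $A=\emptyset$, compute a minimum set resolving $A$, add to $A$ a pair that this set does not resolve, and repeat. The record of this process is a *semi-ladder* with *support* $A$ (Definition 2.3). Our second ingredient shows that once the support is large, we can make progress by branching.

**Theorem 1.4.** *There are an integer $K=(c+1)^{O(c)}$ and an algorithm with running time $K\cdot n^{O(1)}$ that does the following. Given $G$, $T$, $k\ge1$, and the support $A$ of a semi-ladder with $|A|\ge Kk$, it outputs an ordering of the non-terminals. For every set $S$ of size at most $k$ that resolves $A$, there is $j\ge1$ such that $S$ contains at least $j$ of the first $Kj$ vertices.*

The idea behind Theorem 1.4 is that $G-S$ decomposes along a tree on $A$. Unless this tree has long stretches that do not interact with $S$, the few vertices of $S$ send many paths to $A$, and a greedy flow computation detects them. We rule out long stretches by showing that a separator for one pair of the semi-ladder could be moved along the stretch to serve a later pair.

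**Related work.** Our pushing lemma extends those of Marx [14] and of Jansen and Roy [12], and Section 4 takes the place of the rule in [12] that handles long paths in the block-cut forest. Alternating between candidate solutions and violated constraints is the *progressive exploration* of Fabiański, Pilipczuk, Siebertz and Toruńczyk [8], from whom we take the term semi-ladder. They bound the length of semi-ladders, whereas we use a long one to branch. Theorem 1.4 is modeled on the use of high-degree vertices for Feedback Vertex Set [2, 3]. Single-exponential algorithms for the related Subset Feedback Vertex Set problem appear in [11, 13], and approximation algorithms for reducing connectivity in [1].

**Organization.** Section 2 fixes notation. In Section 3 we prove Theorem 1.3 and derive Theorem 1.1, assuming Theorem 1.4. Section 4 bounds the stretches just mentioned, and Section 5 proves Theorem 1.4. Statements marked (★) are proved in the appendix.

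## 2 Preliminaries

**Graphs.** We write $N(D)$ and $N[D]$ for the open and closed neighborhood of a vertex set $D$ in $G$, and we put $d=c+1$. We assume that $T$ is independent, as otherwise there is no solution. The set $T$ never changes, and *non-terminal* always means a vertex outside $T$. Paths are *$W$-disjoint* if any two of them share only vertices of $W$.

**Separators.** For disjoint vertex sets $U$ and $W$, a *$(U,W)$-separator* is a subset of $V(G)\setminus(T\cup U\cup W)$ that meets every $U$–$W$ path. If one exists, then by Menger's theorem its minimum size equals the maximum number of $(T\cup U\cup W)$-disjoint $U$–$W$ paths. For terminals $s,t$ we denote the minimum size of an $(s,t)$-separator by $\lambda_G(s,t)$.

A terminal $t\in D$ is *linked to $Y\subseteq N(D)\setminus T$ through $D$* if there are $T$-disjoint paths from $t$, one to each vertex of $Y$, whose other vertices lie in $D$.

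The *reach* of a $(v,W)$-separator $X$ is the vertex set of the component of $G-X$ containing $v$. We use only the following properties of important separators, with $T\cup W$ as the undeletable vertices.

**Proposition 2.1** ([6, Proposition 8.50 and Theorem 8.51]). *Let $v\in T$ and $W\subseteq V(G)\setminus\{v\}$. For every $(v,W)$-separator $X_0$ there is an important $(v,W)$-separator of size at most $|X_0|$ whose reach contains the reach of $X_0$. There are at most $4^p$ important $(v,W)$-separators of size at most $p$, and they can be listed in time $4^p\cdot n^{O(1)}$.*

**Decompositions.** The *adhesion* of an edge of a tree decomposition is the intersection of the bags at its ends. The following consequence of the Gomory–Hu theorem replaces the block-cut forest.

**Lemma 2.2 (★).** *If $S$ resolves a non-empty set $A\subseteq T$, then $G-S$ has a tree decomposition $(\mathcal T,(B_t)_{t\in A})$ with node set $A$ such that $B_t\cap A=\{t\}$ for all $t$, and every adhesion consists of at most $c$ non-terminals.*

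**Definition 2.3 (Semi-ladder).** A *semi-ladder* is a sequence $(S_i,s_i,t_i)_{i=1}^r$, where $s_i\ne t_i$ are terminals, with the following property. Writing $A_i=\{s_1,t_1,\dots,s_i,t_i\}$, the set $S_i$ is a minimum-size set resolving $A_{i-1}$, and $\lambda_{G-S_i}(s_i,t_i)>c$. The *support* is $A=A_r$.

The *index* of $u\in A$ is the least $i$ with $u\in\{s_i,t_i\}$. For this $i$ we write $S_u=S_i$ and let $\bar u$ be the other terminal of the pair. At most two terminals share an index, and:

* **(L1)** $\lambda_{G}(u,\bar u)\ge\lambda_{G-S_u}(u,\bar u)>c$ for all $u\in A$.
* **(L2)** For $t\in A$, the set $S_t$ resolves the set of all $u$ and $\bar u$ such that $u$ has smaller index than $t$.

## 3 FPT algorithm for $c$-Multiway Near-Separator

We first prove Theorem 1.3. The algorithm cuts off one terminal at a time, along the boundary of a set of the following kind.

**Definition 3.1 (Cell).** Let $S$ resolve $A$ and let $t\in A$. A *cell of $t$ for $(S,A)$* is the reach, in $G-S$, of a minimum $(t,A\setminus\{t\})$-separator $Y$ of $G-S$, provided that $|Y|\le c$.

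For such a cell $D$ we have $N(D)\setminus S=Y$, and by Menger's theorem $t$ is linked to $Y$ through $D$. If $|A|\ge2$, then every leaf of the tree in Lemma 2.2 has a cell.

**Lemma 3.2 (Pushing lemma).** *Let $S$ be a minimum set resolving $A$, and let $D$ be a cell of $t$ for $(S,A)$. Then there are an important $(t,A\setminus\{t\})$-separator $X$ and a set $Z\subseteq X$ such that $Z$ is contained in a minimum set resolving $A$, and $|X|\le|N(D)|\le c+|Z|$.*

*Proof.* The set $N(D)$ is a $(D,A\setminus\{t\})$-separator. Take a minimum such separator and apply Proposition 2.1 to it with $v=t$. This gives an important separator $X$ with reach $R\supseteq D$. So $X$ is itself a minimum $(D,A\setminus\{t\})$-separator, and $|X|\le|N(D)|$.

Take $|X|$ paths as in Menger's theorem. End each at its unique vertex $x\in X$, and then start it at its last vertex in $N[D]$. We obtain $T$-disjoint paths $P_x$, for $x\in X$, where $P_x$ starts in $N(D)$ and lies in $(R\setminus D)\cup\{x\}$. Put
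$$Z=\{x\in X: P_x\text{ meets }S\},\qquad S'=\bigl(S\setminus(R\cup X)\bigr)\cup Z .$$
Then $|Z|\le|S\cap(R\cup X)|$, so $|S'|\le|S|$.

The paths $P_x$ with $x\notin Z$ start at distinct vertices of $N(D)\setminus S$. Hence $|X\setminus Z|\le c$. As $t$ is linked to $N(D)\setminus S$ through $D$, these paths extend to $T$-disjoint $t$–$x$ paths $P'_x$, each in $G[R\cup\{x\}]-S$.

We claim that $S'$ resolves $A$. In $G-S'$, the set $X\setminus Z$ separates $t$ from the rest of $A$. Suppose that $G-S'$ has $c+1$ $T$-disjoint paths between $s,s'\in A\setminus\{t\}$. If such a path meets $R\cup X$, then its first and last vertices $x,x'$ in this set lie in $X\setminus Z$. Replace the part between them by the walk along $P'_x$ and $P'_{x'}$. This yields $c+1$ $T$-disjoint $s$–$s'$ walks in $G-S$, a contradiction.

Since $S$ is minimum, so is $S'$. Therefore $|Z|=|S\cap(R\cup X)|\ge|S\cap N(D)|\ge|N(D)|-c$. ∎

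The next lemma shows that a given terminal lies in small cells of only few terminals. It is a variant of Marx's anti-isolation lemma (see [16]).

**Lemma 3.3.** *Given $G$, $A\subseteq T$, $v\in T$ and $p$, in time $4^p\cdot n^{O(1)}$ one can compute a list of at most $(p+1)4^{p+1}$ terminals of $A$ with the following property. It includes every $t$ for which there is a connected set $D\ni v$ such that $D\cap A=\{t\}$ and $N(D)$ consists of at most $p$ non-terminals.*

*Proof.* Add a vertex $\sigma$ and, for each $t\in A$, a non-terminal $\hat t$ adjacent to $t$ and $\sigma$. List all $t$ such that $\hat t$ lies in an important $(v,\sigma)$-separator of size at most $p+1$. For $D$ as in the statement, $N_G(D)\cup\{\hat t\}$ is a $(v,\sigma)$-separator with reach $D$. By Proposition 2.1, some important separator of size at most $p+1$ has $t$ in its reach. This separator must contain $\hat t$. ∎

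*Proof of Theorem 1.3.* We describe a branching algorithm. Its state consists of a set $Z$ of deleted vertices, a set $A'\subseteq A$, and a queue of terminals. Initially $Z=\emptyset$, $A'=A$, and the queue lists $A$. In each state it does the following.

1. While some $t\in A'$ has a $(t,A'\setminus\{t\})$-separator of size at most $c$ in $G-Z$, *drop* $t$: remove it from $A'$ and append it to the queue.
2. If $A'=\emptyset$, record $Z$ and end the branch. Otherwise, if the queue is empty, end the branch.
3. Let $v$ be the head of the queue. Branch over all of the following options.
   * (a) *Discard* the head of the queue.
   * (b) Choose $j$ with $1\le j\le k-|Z|$, a terminal $t$ from the list of Lemma 3.3 for $(G-Z,A',v,c+j)$, and an important $(t,A'\setminus\{t\})$-separator $X$ of $G-Z$ with $|X|\le c+j$. Choose $j$ vertices of $X$ and add them to $Z$.

The output is a smallest recorded set, if there is one.

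*Correctness.* Step 1 preserves the invariant that a set $S\supseteq Z$ resolves $A$ if and only if it resolves $A'$. So every recorded set resolves $A$.

Suppose that the minimum sets resolving $A$ have size at most $k$, and call them *optimal*. In a given state, call a terminal *useful* if it lies in a cell for $(S,A')$ for some optimal $S\supseteq Z$. We follow a branch along which $Z$ stays inside an optimal set.

If the head $v$ is not useful, we discard it. If it is useful, with witness $S$, then by the invariant $S\setminus Z$ is a minimum set resolving $A'$ in $G-Z$. Apply Lemma 3.2 in $G-Z$ to the cell containing $v$, and let $j$ be the size of the subset of $X$ that it provides. As Step 1 no longer applies, we have $c<|X|\le c+j$, so $j\ge1$. The cell has at most $c+j$ neighbors in $G-Z$, so its terminal is on the list. Hence adding this subset to $Z$ is one of the options in (b), and it keeps $Z$ inside an optimal set.

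If this branch ends with $A'=\emptyset$, it records an optimal set. Suppose it ends with an empty queue and $A'\neq\emptyset$. Then $|A'|\ge2$ by Step 1. Take an optimal $S\supseteq Z$ and a cell $D$ of some $t\in A'$ for $(S,A')$.

If $D$ contains a dropped terminal, let $v$ be the one dropped last, and consider the queue entry created when $v$ was dropped. Otherwise let $v=t$ and consider its initial entry. Let $A''\supseteq A'$ be the set of remaining terminals when this entry was discarded. Then $D\cap A''=\{t\}$. So $N(D)\setminus S$ separates $t$ from $A''\setminus\{t\}$ in $G-S$, and it is minimum because it is minimum for $A'\setminus\{t\}$. Thus $v$ was useful when it was discarded, a contradiction.

*Running time.* A branch takes option (a) at most $2|A|$ times. The values $j$ in its uses of (b) sum to at most $k$, and for a given $j$ there are $2^{O(c+j)}\le2^{O(cj)}$ choices. The search tree therefore has $\binom{2|A|+k}{k}2^{O(ck)}n^{O(1)}$ nodes, each processed in time $2^{O(ck)}n^{O(1)}$. ∎

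*Proof of Theorem 1.1, assuming Theorem 1.4.* If $k=0$, test whether $\emptyset$ is a solution. Otherwise start with $A=\emptyset$, and run Theorem 1.3 on $A$ as long as $|A|<Kk$. After each run:

* If no set of size at most $k$ resolves $A$, answer NO.
* If the set found resolves $T$, return it.
* Otherwise use flow computations to find a pair that it does not resolve, and add this pair to $A$. At least one of the two terminals is new.

If the loop ends without an answer, then $A$ is the support of a semi-ladder and $|A|\ge Kk$. Compute the ordering of Theorem 1.4. For each $j\in\{1,\dots,k\}$ and each $j$-element subset $Z$ of the first $Kj$ vertices, recurse on $(G-Z,T,k-j)$. Every solution resolves $A$, so by Theorem 1.4 one of these calls succeeds if and only if the instance has a solution.

The number $R(k)$ of calls satisfies $R(0)=1$ and $R(k)\le1+\sum_{j=1}^k(eK)^jR(k-j)$. By induction $R(k)\le(2eK)^k$. Each call takes time $(3eK)^k2^{O(ck)}n^{O(1)}$. Since $K=(c+1)^{O(c)}$, the theorem follows. ∎

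## 4 Bounding the number of terminals in a corridor

Throughout this section and the next, $A$ is the support of a semi-ladder.

**Definition 4.1 (Corridor).** A set $Q\subseteq V(G)$ is a *corridor of length $m$* if $G[N[Q]]$ has a path decomposition $B_0,\dots,B_{m+1}$, with adhesions $Y_i=B_i\cap B_{i+1}$, such that:

* each $Y_i$ consists of at most $c$ non-terminals;
* $B_0=Y_0$, $B_{m+1}=Y_m$ and $N(Q)=Y_0\cup Y_m$;
* each of $B_1,\dots,B_m$ contains exactly one terminal of $A$.

Corridors occur only in the analysis, so we never have to find one. Put
$$h=80d^2,\qquad h'=(2c+1)h,\qquad \Lambda=9ch',\qquad L=\Lambda^{2c+1}=(c+1)^{O(c)}.$$

**Lemma 4.2.** *Every corridor has length less than $L$.*

For the rest of the section, suppose that $Q$ is a corridor of length $m\ge L$. We use the minimality of the sets $S_u$ only through the following fact.

**Observation 4.3.** *$|S_u\cap N[Q]|\le2c$ for all $u\in A$.*

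*Proof.* Let $S'=(S_u\setminus N[Q])\cup N(Q)$. In $G-S'$ the set $Q$ is disconnected from the rest, any two terminals of $A\cap Q$ are separated by some $Y_i\setminus S'$, and the rest is a subgraph of $G-S_u$. So $S'$ resolves every subset of $A$ that $S_u$ resolves. Hence $|S_u|\le|S'|$, and the claim follows from $|N(Q)|\le2c$. ∎

### 4.1 Finding a uniform part

For an interval $J=[a,b]\subseteq[1,m]$, let $V_J=B_a\cup\dots\cup B_b$. The *positions* of $J$ are $a-1,\dots,b$, and its *ends* are $Y_{a-1}$ (left) and $Y_b$ (right). A vertex of $V_J$ that lies in neither end has all its $G$-neighbors in $V_J$.

A *strand* is a pair $(J,C)$, where $C\subseteq V_J$ is connected and $P=N(C)\cap V_J$ is contained in both ends of $J$. We call $P$ its *apex set*. Note that $P\subseteq Y_i$ for every position $i$ of $J$. We attach three numbers to a strand.

* Its *width* $w$ is the maximum of $|C\cap Y_i|$ over the positions $i$ of $J$.
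* Its *rank* is $2w+|P|$. This is at most $2c$.
* Its *weight* is the largest size of a coherent set. Here $U\subseteq A\cap C$ is *coherent* if its members $u$ have distinct indices and the same set $S_u\cap P$.

**Observation 4.4.** *If $(J,C)$ is a strand and $C\cap A\neq\emptyset$, then $C$ meets an end of $J$. Hence for fixed $J$ there are at most $2c$ pairwise disjoint such sets $C$.*

*Proof.* Otherwise $N(C)=P$. Let $u\in C\cap A$. If $\bar u\notin C$, then $P$ separates $u$ from $\bar u$ in $G$. If $\bar u\in C$, then an adhesion $Y_i\supseteq P$ between their bags does so. Both contradict (L1). ∎

**Lemma 4.5.** *There are a strand $(J,C)$ with apex set $P$ and a partition of $J$ into consecutive intervals $J_1,\dots,J_h$ such that the sets $C_p=C\cap V_{J_p}$ satisfy the following.*

1. *There is a coherent set $\{u_1,\dots,u_h\}$ with $u_p\in C_p$.*
2. *$C_p\cap C_q=\emptyset$ whenever $|p-q|\ge2$.*
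3. *For every $p$ and every set $X$ of at most $c$ vertices, some connected subset of $C_p\setminus X$ contains $C\cap Y_i$ for a position $i$ of $J_p$ and contains a neighbor of every vertex of $P$.*

*Proof.* Choose a strand $(J,C)$ that maximizes $\text{weight}/\Lambda^{\text{rank}}$. Let $w$ be its width and $U$ a largest coherent set.

The components of $G[V_{[1,m]}]$ form strands with empty apex sets. By Observation 4.4 one of them contains at least $m/(2c)$ terminals of $A$, and so has weight at least $m/(4c)$. Hence $|U|\ge m/(4c\Lambda^{2c})\ge h'$.

Partition $J$ into $h'$ consecutive intervals, called *slices*, such that the bags of each slice contain at least $|U|/(2h')$ members of $U$. Let each $J_p$ consist of $2c+1$ consecutive slices. This gives item 1. By the choice of $(J,C)$ and $\Lambda$,
$$\text{no strand of smaller rank has weight at least }|U|/(8ch'). \tag{1}$$

Fix a slice $I$. Suppose some $v\in C$ lies in both ends of $I$. The components of $G[C\cap V_I]-v$ form strands over $I$, with width at most $w-1$ and apex sets inside $P\cup\{v\}$. So they have smaller rank. By Observation 4.4 one of them contains at least $|U|/(4ch')$ members $u$ of $U$, and at least half of these agree on whether $v\in S_u$. This contradicts (1). Thus every vertex of $C$ lies in $V_I$ for at most two slices $I$, and these are consecutive. This gives item 2.

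Next, the components of $G[C\cap V_I]$ form strands over $I$, with width at most $w$ and apex sets inside $P$. One of them, say $C'$, has weight at least $|U|/(4ch')$. By (1), its width is $w$ and its apex set is $P$. So every vertex of $P$ has a neighbor in $C'$. Moreover $|C'\cap Y_i|=w$ for some position $i$ of $I$, which forces $C\cap Y_i\subseteq C'$. A set of at most $c$ vertices misses $C\cap V_I$ for one of the $2c+1$ slices $I$ of $J_p$. This gives item 3. ∎

### 4.2 Moving a separator along the uniform part

Fix the objects of Lemma 4.5, and write $C[p,q]=C_p\cup\dots\cup C_q$.

A *labeling* of a graph is a map $f$ from its vertices to $\{0,1,*\}$ such that no terminal gets $*$ and no edge joins a $0$ to a $1$. Vertices labeled $*$ are *stars*, and $|f|$ is their number. We say that $f$ *splits* two terminals if it gives them different labels. Thus $\lambda_{G-S}(s,s')\le c$ if and only if some labeling of $G$ splits $s,s'$ and has at most $c$ stars outside $S$. We write $\oplus$ for addition modulo 2, where any sum involving $*$ equals $*$. The sum of two labelings is a labeling.

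A *transversal* is a labeling $\tau$ of $G[C]$ that is $0$ on the vertices of $C$ in the left end of $J$ and $1$ on those in the right end. Its *parity at* $u\in A\cap C$ is $\tau(u)\oplus\tau(\bar u)$, where we set $\tau(\bar u)=0$ if $\bar u\notin C$. Let $\phi(u)$ be the least number such that both parities at $u$ are attained by transversals with at most $\phi(u)$ stars.

Consider the $10d^2$ terminals $u_p$ with $p\equiv4\pmod 8$. Each has $\phi(u_p)\le c$. To see this, let $B_x$ be the bag of $u_p$. For $i\in\{x-1,x\}$, put stars on $C\cap Y_i$, zeros on the remaining vertices of $C$ to its left, and ones elsewhere. By Lemma 4.5(2) these are transversals. The only terminal of $A$ on which they differ is $u_p$, so their parities at $u_p$ differ.

Hence $10d$ of these terminals have a common value $\phi$. Let $t$ be the one of largest index among them. Divide the $10d$ terminals, from left to right, into $2d$ groups of five. To a group $u_{p_1},\dots,u_{p_5}$ assign the set $C[p_1-3,p_5+3]$. These sets are pairwise disjoint by Lemma 4.5(2). By Observation 4.3, at most $2c+1$ of them meet $S_t\cup\{t\}$. Fix a group for which
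$$C[p_1-3,p_5+3]\cap(S_t\cup\{t\})=\emptyset, \tag{2}$$
and write $v_j=u_{p_j}$ for $1\le j\le 5$.

Call a labeling of $G$ *cheap* if it has at most $c$ stars outside $S_t$. By (L1), no cheap labeling splits $t,\bar t$. By (L2), any two distinct terminals among $v_1,\bar v_1,\dots,v_5,\bar v_5$ are split by a cheap labeling.

Call a transversal *light* if it has fewer than $\phi$ stars. It is *within $[p,q]$* if it is $0$ on the terminals of $C[1,p-1]$ and $1$ on the terminals of $C[q+1,h]$.

**Claim 4.6.** *Let $f$ be cheap, and let $[p,q]\subseteq[p_1-3,p_5+3]$ with $q\ge p+2$. Then one of the following holds.*

* *(i) Some light transversal within $[p,q]$ splits the same pairs of terminals of $C[p+1,q-1]$ as $f$.*
* *(ii) Some labeling $g$ of $G$ agrees with $f$ on $C[p+1,q-1]$, is constant on the terminals outside $C[p,q]$, and splits none of the pairs $v_j,\bar v_j$.*

*Proof.* By (2), $f$ has at most $c$ stars in $C[p,q]$. By Lemma 4.5(3) there are a position $i$ of $J_p$ and a label $\alpha\in\{0,1\}$ such that $f$ is $\alpha$ on $C\cap Y_i$ and takes only the values $\alpha$ and $*$ on $P$. In the same way we get a position $i'$ of $J_q$ and a label $\alpha'$. Put
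$$F^-=C\cap\bigcup_{x\le i}B_x,\qquad F=C\cap\bigcup_{i<x\le i'}B_x,\qquad F^+=C\cap\bigcup_{x>i'}B_x .$$
Then $F^-\cap F=C\cap Y_i$, $F\cap F^+=C\cap Y_{i'}$, and $F^-\cap F^+\subseteq Y_i\cap Y_{i'}$. Every edge of $G[C]$ lies inside one of the three sets. Also $C[p+1,q-1]\subseteq F\subseteq C[p,q]$.

**Case 1: $\alpha=\alpha'$.** Let $g$ equal $f$ on $F\cup P$ and $\alpha$ elsewhere. A vertex with $g$-label $1-\alpha$ lies in $F\setminus(Y_i\cup Y_{i'})$, so all its neighbors lie in $F\cup P$. Hence $g$ is a labeling of $G$.

We have $F\cap S_t=\emptyset$, and $S_t\cap P=S_{v_j}\cap P$ by coherence. So every star of $g$ outside $S_{v_j}$ is a star of $f$ outside $S_t$, and there are at most $c$ of them. By (L1), $g$ does not split $v_j,\bar v_j$. Thus (ii) holds.

**Case 2: $\alpha\ne\alpha'$.** Then all vertices of $P$ are stars of $f$. After exchanging $0$ and $1$ in $f$ if necessary, we have $\alpha=0$ and $\alpha'=1$. Define two labelings of $G[C]$:
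$$\tau=\begin{cases}0&\text{on }F^-\\ f&\text{on }F\\ 1&\text{on }F^+\end{cases}\qquad\qquad f_0=\begin{cases}f&\text{on }F^-\\ 0&\text{on }F\\ f\oplus1&\text{on }F^+.\end{cases}$$
Both definitions are consistent on the overlaps, and $\tau$ is a transversal within $[p,q]$. For (i) it remains to show that $\tau$ is light.

For any transversal $\tau'$, let $f'$ equal $f_0\oplus\tau'$ on $C$ and $f$ elsewhere. Then $f'=f$ on both ends of $J$. An edge leaving $C$ either goes to a star in $P$ or has its endpoint in $C$ in an end of $J$. So $f'$ is a labeling of $G$. The stars of $\tau$ are the stars of $f$ in $F$, and none of them is in $S_t$. Therefore $f'$ has at most $c-|\tau|+|\tau'|$ stars outside $S_t$.

The value $f'(t)\oplus f'(\bar t)$ is the parity of $\tau'$ at $t$ plus a term that does not depend on $\tau'$. Since $\phi(t)=\phi$, we can choose $\tau'$ with $|\tau'|\le\phi$ so that $f'$ splits $t,\bar t$. Then $f'$ is not cheap, which gives $|\tau|<|\tau'|\le\phi$. ∎

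Apply Claim 4.6 to a cheap labeling that splits $v_j,\bar v_j$. If both terminals lie in $C[p+1,q-1]$, then outcome (ii) is impossible. This gives the following.

**Claim 4.7.** *If $[p,q]\subseteq[p_1-3,p_5+3]$ and $v_j,\bar v_j\in C[p+1,q-1]$, then some light transversal within $[p,q]$ has parity $1$ at $v_j$.* ∎

*Proof of Lemma 4.2.* We first find a light transversal $\tau_1$ within $[p_1-2,p_2+2]$. Apply Claim 4.6 with $[p_1-1,p_2+1]$ to a cheap labeling that splits $v_1,v_2$. Outcome (i) gives $\tau_1$ directly. In outcome (ii), $g$ splits $v_1,v_2$, so one of them, say $v_j$, is labeled differently from all terminals outside $C[p_1-1,p_2+1]$. Since $g(\bar v_j)=g(v_j)$, we get $\bar v_j\in C[p_1-1,p_2+1]$, and Claim 4.7 gives $\tau_1$.

The same argument for $v_4,v_5$ gives a light transversal $\tau_2$ within $[p_4-2,p_5+2]$.

Since $\phi(v_3)=\phi$, all light transversals have the same parity at $v_3$. We have $\tau_1(v_3)=1$ and $\tau_2(v_3)=0$, so $\tau_1(\bar v_3)\ne\tau_2(\bar v_3)$. It follows that $\bar v_3\in C[p_1-2,p_5+2]$. A terminal labeled $1$ by $\tau_2$ is also labeled $1$ by $\tau_1$, so $\tau_1(\bar v_3)=1$. Thus the common parity is $0$. But Claim 4.7 with $[p_1-3,p_5+3]$ gives a light transversal of parity $1$ at $v_3$, a contradiction. ∎

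## 5 Constructing a short list of candidates

In this section we prove Theorem 1.4. Put $M=40d^3L$ and $K=dM^3$.

### 5.1 Algorithm

We turn $G$ into a flow network.

* Edges and terminals have unlimited capacity, and non-terminals have capacity $1$.
* Each $t\in A$ has an arc of capacity $d$ to a common sink.
* Each non-terminal $v$ gets a new source $v^+$, with arcs of unlimited capacity to the neighbors of $v$.

For a set $H$ of non-terminals, let $\rho(H)$ be the maximum value of a flow from $\{v^+:v\in H\}$ to the sink. Then $\rho(H)\le d|A|$, and $\rho$ is monotone and submodular [15].

The algorithm maintains scores $y(v)$ for the non-terminals, initially $0$. It performs $M^2$ rounds of the following kind.

1. Set $H=\emptyset$.
2. For each non-terminal $v$ in turn, compute the gain $g(v)=\rho(H\cup\{v\})-\rho(H)$. If $g(v)\ge y(v)+M$, add $v$ to $H$ and increase $y(v)$ by $g(v)$.

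It then outputs the non-terminals in order of non-increasing score. This takes time $M^2\cdot n^{O(1)}$.

At the end of a round we have $\sum_{v\in H}g(v)=\rho(H)\le d|A|$, and so $|H|\le d|A|/M$. There is also an integral flow in which $v^+$ emits exactly $g(v)$ units for each $v\in H$. It is obtained by adding the sources one at a time and augmenting, since augmenting paths never decrease what a source emits.

From now on $y$ denotes the final scores. Their total is at most $dM^2|A|$.

### 5.2 Analysis

Assume $|A|\ge Kk$, and let $S$ resolve $A$ with $|S|\le k$. Fix a decomposition $(\mathcal T,(B_t)_{t\in A})$ of $G-S$ as in Lemma 2.2, and let $\ell\ge2$ be the number of leaves of $\mathcal T$. For $v\notin S$, let $\mathcal T_v$ be the subtree of nodes whose bags contain $v$, and let $b(v)$ be its number of nodes. Summing the sizes of the adhesions gives $\sum_{v\notin S}(b(v)-1)\le c|A|$. Put
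$$\beta=4d|A|/M,\qquad \Delta=y(S)+(M+1)k .$$
We bound $\ell$ and $\rho(S)$ from above in terms of $\beta+\Delta$, and then use Lemma 4.2 to show that one of them is large. This will force $y(S)$ to be large.

**Claim 5.1.** *In some round, $\sum_{v\in H\setminus S}\min\{g(v),b(v)\}\le\beta$.*

*Proof.* We add these sums over all rounds. If $v\in H$ and $g(v)>M(b(v)-1)$, then $b(v)\le2g(v)/M$, because also $g(v)\ge M$. Such terms contribute at most $2dM|A|$ in total.

For the other terms, fix $v$ and consider the last round with $v\in H$ and $g(v)\le M(b(v)-1)$. The gain in that round is at least the sum of all gains added to the score of $v$ before. So these terms contribute at most $2M(b(v)-1)$ for $v$, and at most $2cM|A|$ overall.

The average over the $M^2$ rounds is therefore at most $\beta$. ∎

Fix such a round, with its final set $H$, its gains, and the flow described in Section 5.1. Decompose the flow into paths. Let $\mathcal P$ consist of the paths that avoid $S$ and start at a source $v^+$ with $v\notin S$. At most $y(S\cap H)+k$ paths are omitted. Each $v\in S\setminus H$ was rejected in this round, so by submodularity it adds at most $y(v)+M$ to $\rho$. Hence
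$$\rho(H\cup S)\le|\mathcal P|+\Delta. \tag{3}$$

**Claim 5.2.** $\ell\le\beta+\Delta$.

*Proof.* For a leaf $t$, let $Y_t$ be a minimum set of non-terminals meeting all paths in $G[B_t]$ from $t$ to the adhesion of the edge at $t$. The set $Y_t$ may intersect this adhesion, so $|Y_t|\le c$. Let $D_t$ be the component of $t$ in $G[B_t]-Y_t$. Its vertices lie in no other bag. So the sets $D_t$ are pairwise disjoint, and $N(D_t)\subseteq Y_t\cup S$.

By Menger's theorem, $t$ is linked to $Y_t$ through $D_t$. Since $\bar t\notin D_t$, (L1) shows that $t$ is also linked through $D_t$ to some $c+1$ vertices of $N(D_t)$. By one augmentation, $t$ is linked through $D_t$ to $Y_t\cup\{z_t\}$ for some $z_t\in S$. Fix such a linkage.

Call $t$ *blocked* if some path of $\mathcal P$ steps from its source $v^+$ directly into $D_t$. In that case $v\in B_t$. So the paths from $v^+$ block at most $\min\{g(v),b(v)\}$ leaves, and at most $\beta$ leaves are blocked.

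If a path of $\mathcal P$ enters the set $D_t$ of an unblocked leaf, consider the first time it enters any such set. It comes from a vertex of $Y_t$, and we reroute it from there to $t$ along the linkage. Distinct paths come from distinct vertices, and the retained parts avoid all unblocked sets $D_t$. We can now add a path from $z_t^+$ to $t$ for each unblocked $t$, which then receives at most $|Y_t|+1\le d$ units. Thus $\rho(H\cup S)\ge|\mathcal P|+\ell-\beta$, and (3) gives the claim. ∎

**Claim 5.3.** $\rho(S)\le4d^2(\beta+\Delta)$.

*Proof.* Call an edge of $\mathcal T$ an *exit* if, for some $v\in H\setminus S$, it has exactly one end in $\mathcal T_v$. We first show that there are at most $2|H|+4d\ell$ exits.

A subtree $\mathcal T_v$ containing no node of degree at least three in $\mathcal T$ has at most two exits. For the other subtrees, split $\mathcal T$ into fewer than $2\ell$ maximal paths whose inner nodes have degree two. If such a subtree $\mathcal T_v$ has an exit $e$ on one of these paths, then it contains the path from one end $x$ up to $e$. Either $e$ is the first edge from $x$, or $v$ belongs to the adhesion of that first edge and determines $e$. So each end of each path accounts for at most $1+c=d$ exits.

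Now consider a path of $\mathcal P$ from $v^+$ that reaches the sink via $t\in A$. For fixed $v$, at most $\min\{g(v),d\cdot b(v)\}$ paths have $v\in B_t$. This accounts for at most $d\beta$ paths. If $v\notin B_t$, replacing $v^+$ by $v$ gives a $v$–$t$ walk in $G-S$. It meets the adhesion of the exit of $\mathcal T_v$ towards $t$, and this adhesion does not contain $v$. Each adhesion meets at most $c$ paths. Therefore
$$|\mathcal P|\le d\beta+c\,(2|H|+4d\ell).$$
Using $|H|\le\beta$, Claim 5.2 and (3), we get
$$\rho(S)\le3d\beta+4cd(\beta+\Delta)+\Delta\le4d^2(\beta+\Delta).\qquad∎$$

**Claim 5.4.** $|A|\le L\,(2\ell+\rho(S))$.

*Proof.* By the max-flow min-cut theorem, there are a set $Z$ of non-terminals and a set $A_0\subseteq A$, with $|Z|+d|A_0|=\rho(S)$, such that $Z$ meets every path from a neighbor of a vertex of $S$ to $A\setminus A_0$.

Mark the nodes of $\mathcal T$ whose degree is not two, the nodes in $A_0$, and one node of $\mathcal T_z$ for each $z\in Z\setminus S$. At most $2\ell+\rho(S)$ nodes are marked. The unmarked nodes induce paths, each running between two marked nodes, so there are fewer such paths than marked nodes. It suffices to show that each such path $t_1,\dots,t_m$ has $m<L$.

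Let $Y$ and $Y'$ be the adhesions of the two edges leaving this path. Let $Q$ be the union of the components of $G-(S\cup Y\cup Y')$ that contain one of $t_1,\dots,t_m$. The vertices of $Q$ lie only in the bags $B_{t_1},\dots,B_{t_m}$, so $Q\cap Z=\emptyset$. As no $t_i$ is in $A_0$, the set $Q$ has no neighbor in $S$. Thus $N(Q)\subseteq Y\cup Y'$. Intersecting $Y,B_{t_1},\dots,B_{t_m},Y'$ with $N[Q]$ shows that $Q$ is a corridor of length $m$, and Lemma 4.2 applies. ∎

*Proof of Theorem 1.4.* Claims 5.2–5.4 and $d\ge2$ give
$$|A|\le5d^2L(\beta+\Delta)=\frac{|A|}{2}+\frac{M}{8d}\,\Delta .$$
So $\Delta\ge4d|A|/M$. Since $|A|\ge M^2k$, we have $(M+1)k\le2|A|/M$. Hence $y(S)\ge|A|/M$, which is positive and at least a $1/K$ fraction of the total score.

The vector $y$ is a non-negative combination of indicator vectors of non-empty prefixes of the output ordering. So some prefix, of length $p\ge1$, contains $j\ge p/K$ vertices of $S$. Then $j\ge1$ and $p\le Kj$, as required. ∎

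## 6 Conclusions

For every fixed $c\ge1$, the best possible parameter dependence for $c$-MWNS is $2^{\Theta(k)}$ under ETH. We have not determined the base. Theorems 1.1 and 1.2 place it between $(c+1)^{\Omega(1)}$ and $(c+1)^{O(c)}$, and we leave open whether time $(c+1)^{O(k)}\cdot n^{O(1)}$ is achievable. Our constants are very large even for $c=1$, where one may hope to match the $4^k$ known for Subset Feedback Vertex Set [11].

Our proofs use that separators avoid terminals and that all pairs have the same threshold. They do not cover the variant for $c\ge2$ in which a pair may be separated by removing other terminals. Nor do they cover pair-dependent thresholds in $\{0,\dots,c\}\cup\{\infty\}$, a setting that contains Multicut. Is the latter problem FPT in $k+c$?

## A Additional proofs

### A.1 Proof of Theorem 1.2

Consider an instance of Hitting Set with budget $k$ whose sets are non-empty and have size at most $c+1$. Pad each set with private elements to size exactly $c+1$, which does not change the optimum. Create a non-terminal for each element, a terminal $r$ adjacent to all elements, and for each set $F$ a terminal $t_F$ adjacent to the elements of $F$.

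For a set $S$ of elements we have $\lambda_{G-S}(r,t_F)=|F\setminus S|$, so every solution is a hitting set. Conversely, after deleting a hitting set, each $t_F$ is separated from all other terminals by its at most $c$ remaining neighbors. So the solutions are exactly the hitting sets of size at most $k$. Since Hitting Set with unbounded set sizes is W[2]-hard [6], the second statement follows.

Under ETH there is $\varepsilon>0$ such that, up to polynomial factors, 3-SAT on $\nu$ variables cannot be solved in time $2^{\varepsilon\nu}$ and Vertex Cover cannot be solved in time $2^{\varepsilon k}$ [10]. Put $\delta=\varepsilon/4$. For $c\le4$ we have $(c+1)^\delta\le2^\varepsilon$, and the first statement follows by applying the reduction to Vertex Cover.

For $c\ge5$, let $g\ge1$ be the largest integer with $3\cdot2^g\le c+1$, so that $c+1\le2^{4g}$. Divide the variables of a 3-CNF formula into $k=\lceil\nu/g\rceil$ groups of size at most $g$. Create an element for each assignment to each group. For each group, create the set of all its assignments. For each clause, create the set of group assignments that make one of its literals true.

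All sets have size at most $3\cdot2^g\le c+1$, and there is a hitting set of size $k$ if and only if the formula is satisfiable. For fixed $c$ we have $(c+1)^{\delta k}\le2^{\varepsilon(\nu+g)}=O(2^{\varepsilon\nu})$, which gives the first statement. ∎

### A.2 Proof of Lemma 2.2

We use the Gomory–Hu theorem for symmetric submodular functions [9]. For such a function $\kappa$ on a finite set $E$, there is a tree with node set $E$ with the following property. For all distinct $e,e'\in E$, some edge on the $e$–$e'$ path induces a bipartition of $E$ that minimizes $\kappa$ among all bipartitions separating $e$ from $e'$.

Let $E$ consist of the edges of $G-S$ and the singletons $\{v\}$ for $v\in V(G-S)$. For $F\subseteq E$, let $\partial F$ be the set of vertices that lie both in a member of $F$ and in a member of $E\setminus F$. Put
$$\kappa(F)=|\partial F\setminus T|+(c+1)\,|\partial F\cap T|.$$
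This is the cut function of a weighted hypergraph on $E$, so it is symmetric and submodular.

Let $s,t\in A$ be distinct, and let $X$ be an $(s,t)$-separator of size at most $c$ in $G-S$. The members of $E$ that meet the reach of $X$ form a set $F$ with $\{s\}\in F$, $\{t\}\notin F$ and $\partial F\subseteq X$. Hence the tree edges whose bipartitions have value at most $c$ separate all the singletons $\{t\}$, $t\in A$, from each other.

Keep an inclusion-minimal set of such edges with this property, and contract all other edges. By minimality, each resulting part of $E$ contains exactly one singleton $\{t\}$ with $t\in A$. So we obtain a tree $\mathcal T$ on $A$ and a partition $(E_t)_{t\in A}$ of $E$.

Put each vertex $v$ into the bags of the smallest subtree containing all nodes $t$ such that $v$ lies in a member of $E_t$. This is a tree decomposition of $G-S$. The adhesion of an edge with bipartition $(F,E\setminus F)$ is $\partial F$. Since $\kappa(F)\le c$, it consists of at most $c$ non-terminals. In particular each terminal lies in exactly one bag, so $B_t\cap A=\{t\}$. ∎
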